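# The Size of the ⁴He Trimer as a Test of Its Spectrum: A Compact Ground State Forces an Efimov State

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three identical bosons with a shallow dimer are proved to have an excited bound state whenever their ground state is sufficiently compact and deeply bound. The criterion is explicit and allows an arbitrary short-range three-body force. For helium, the trimer size measured by matter wave diffraction, $\langle r\rangle=1.1\,{+}0.4/{-}0.5$ nm, implies the Efimov state throughout its error bar, provided the ground state is bound by at least 74 mK. Calculations give 126–134 mK. The proof also yields a non-asymptotic lower bound on the number of Efimov levels, whose logarithmic slope is within 0.7% of the exact one.

---

Efimov showed in 1970 that three bosons acquire more and more bound levels as their two-body binding energy tends to zero [1], and the ⁴He trimer soon became the leading candidate for such a level [2]. By diffracting clusters from an inclined grating, Brühl *et al.* [3] measured the mean pair distance of the trimer and limited the Efimov fraction of their beam to 6%. They also asked whether three-body forces, retardation and non-adiabatic terms might together remove the Efimov state.

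The state has since been observed by Coulomb explosion imaging [4], and it survives these corrections in numerical work with specific potentials [5,6]. In the zero-range theory its energy is a numerically known function of the dimer and ground state energies [7]. Mathematical proofs, however, have not reached helium. They concern exact resonance or the limit of approaching it, and do not say how close to resonance is close enough [8,9]. The inequality of Bruch and Sawada holds away from resonance but concerns only the ground state [10].

Here it is shown that the size measured in Ref. [3], far from casting doubt on the Efimov state, is a certificate of its existence. Let $a\le b\le c$ be the pair distances and $R^2=\frac23(a^2+b^2+c^2)$, so that $b\ge R/2$. The Hamiltonian

$$H=-\frac{\hbar^2}{2m}\sum_i\Delta_i+V(a)+V(b)+V(c)+W(a,b,c)$$

acts on symmetric functions of the three distances. The potentials are bounded below, are locally integrable apart from possible hard cores, and vanish as $r\to\infty$ and $R\to\infty$, respectively. The dimer has binding energy $B_2=\hbar^2\kappa^2/m$. For some length $L\le1/(2\kappa)$ it is assumed that

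(i) $V\ge0$ for $r<\sigma$ and $V\le0$ for $r>\sigma$, with $\sigma\le L/2$;

(ii) $V\ge-C/r^6$ for $r\ge L/2$, with $mC/\hbar^2\le10^{-3}L^4$;

(iii) $V(b)+V(c)+W\le0$ for $R\ge L$, i.e., a distant third atom is attracted by the closest pair.

No further restriction is placed on $W$ for $R<L$.

**Theorem.** *Let $j=0$, or let $j$ be a positive integer with $2\kappa L\le e^{-j\pi-3/4}$.*

*(a) $H$ has at least $j+1$ levels below $-B_2$.*

*(b) It has at least $j+2$ such levels if the binding energy $B_3$ and mean pair distance $\langle r\rangle$ of its ground state satisfy*

$$\sqrt3\,\langle r\rangle+\frac{\hbar}{\sqrt{m(B_3-B_2)}}<L. \tag{1}$$

*(c) It has at least two such levels if, in the ground state, the probability of $R>1/(2\kappa)$ is at most 0.4%.*

For the proof, units with $\hbar=m=\kappa=1$ are used. Write $Q[\Psi]=\langle\Psi|H+1|\Psi\rangle$, with volume element $abc\,da\,db\,dc$. Gradients refer to the kinetic operator $\Delta=\frac12\sum_i\Delta_i$. Thus $|\nabla a|=|\nabla R|=1$ and $\nabla a\cdot\nabla b=\frac12\cos\theta$, where $\theta$ is the angle between the sides $a$ and $b$. By the HVZ theorem the continuum begins at $-1$. By the min-max principle, $k$ functions with non-overlapping supports and $Q<0$ then give $k$ levels below it [11].

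Only two properties of the dimer are needed. Write its wave function as $\phi=w(r)e^{-r}/r$ with $w(\infty)=1$, so that $(e^{-2r}w')'=e^{-2r}Vw$. By (i), $e^{-2r}w'$ starts nonnegative, increases up to $\sigma$, and then decreases to zero. Hence $w'\ge0$ and $w\le1$. For $r\ge L/2$, integrating twice from infinity gives

$$1-w(r)\le\int_r^\infty(s-r)|V(s)|\,ds\le \frac{C}{20r^4}.$$

With $g=w^2$ it follows that, for $R\ge L$,

$$g\le1,\quad g'\ge0,\quad 1-g(R/2)\le d(R):=0.0016\,(L/R)^4. \tag{2}$$

The trial functions combine Dyson's idea of correlating only nearest neighbors [12] with a Jastrow product of the kind used in Ref. [10]:

$$\Psi=\phi(a)\chi,\qquad \chi=\frac{R\,f(R)}{bc}. \tag{3}$$

Here $f$ is Lipschitz with compact support in $R\ge L$. Since $a$ is always the shortest side, $\Psi$ is symmetric and continuous.

By (iii), dropping $V(b)+V(c)+W$ can only raise $Q$. In each region with a fixed closest pair, Green's formula and the dimer equation then remove $V(a)$:

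$$Q\le\int\phi^2|\nabla\chi|^2+\oint\chi^2\phi\,\partial_n\phi .$$

The boundary consists of six equivalent faces $a=b$. On each, $c=\zeta a$ with $1\le\zeta\le2$, and $\nabla a\cdot\nabla(a-b)=(2+\zeta^2)/4$. Put $v=ge^{-2a}$, $x=a/R$ and $\tau=\ln R$, and let a dot denote $d/d\tau$. Then

$$Q\le\int d\tau\left[N(R)(\dot f-f)^2+\big(\Gamma(R)-U(R)\big)f^2\right], \tag{4}$$

$$N=\int n\,v\,dx,\qquad \Gamma=\int\gamma\,v\,dx,\qquad U=\int\beta\left(v-\tfrac12av'\right)dx,$$

where $v$ and $v'$ are evaluated at $a=xR$. The three nonnegative densities are purely geometric:

- $n\,dx\,d\tau$ is the measure $\omega=da\,db\,dc/(abc)$, summed over the six orderings of the sides and integrated at fixed $x$ and $R$.
- $\gamma\,dx\,d\tau$ is the same measure weighted by
$$R^2\left|\nabla\ln\frac{R^2}{bc}\right|^2=R^2\,\frac{3(b^2+c^2)-a^2}{2b^2c^2}-4 .$$
- $\beta\,|dx|=(2+\zeta^2)^2d\zeta/\zeta$ with $2+\zeta^2=3/(2x^2)$. Explicitly, $\beta=27/[4x^5(3-4x^2)]$ for $\frac12\le x\le\frac1{\sqrt2}$.

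Their integrals over $x$ are denoted by $N_0$, $\Gamma_0$ and $U_0$. Elementary integration gives

$$U_0=\tfrac{39}{4}+4\ln2=12.52259,$$

$$\int x\beta\,dx=\sqrt{\tfrac32}\int_1^2(2+\zeta^2)^{3/2}\,\frac{d\zeta}{\zeta}=7.32561<0.585\,U_0 .$$

To obtain $N_0$ and $\Gamma_0$, evaluate the right side of Eq. (4) for $v\equiv1$, i.e., for $\Psi=FJ$ with $F=Rf$ and $J=1/(abc)$. Integrate the factor $1/(bc)$ by parts as well. The surface terms combine into $\partial_n\ln J$, which vanishes on $a=b$ by symmetry. What remains is $\int(J^2F'^2-F^2J\Delta J)$. Since $\int f\dot f\,d\tau=0$, comparison with Eq. (4) shows that $U_0-\Gamma_0$ is the integral of $R^2\Delta J/J$ against $\omega$, per unit $\tau$. Here $\Delta J/J=8\mathcal A^2/(abc)^2$, with $\mathcal A$ the area of the triangle.

Now write the squared sides as $\frac12R^2[1-\rho\cos(\varphi+2\pi k/3)]$, $k=0,1,2$, and let $G=1-\frac34\rho^2-\frac14\rho^3\cos3\varphi$. Then

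$$\omega=\frac{3\sqrt3}{8}\,\frac{\rho\,d\rho\,d\varphi\,d\tau}{G},\qquad \frac{R^2\Delta J}{J}=\frac{3(1-\rho^2)}{G}.$$

With $t=\sqrt{1-\rho^2}$, the $\varphi$ averages of $G^{-1}$ and $G^{-2}$ are $4/[t(3+t^2)]$ and $16(1+3t^2)/[t(3+t^2)]^3$. Therefore

$$N_0=3\sqrt3\,\pi\int_0^1\frac{dt}{3+t^2}=\frac{\pi^2}{2},\qquad U_0-\Gamma_0=36\sqrt3\,\pi\int_0^1\frac{1+3t^2}{(3+t^2)^3}\,dt=\pi^2 . \tag{5}$$

In the scale-invariant region Eq. (4) thus reduces to $N_0\int(\dot f^2-f^2)\,d\tau$. The trial function has Efimov exponent exactly 1, compared with the true value 1.00624.

The finite range of $V$ is controlled by Eq. (2). In $N$ and $\Gamma$ one may replace $v$ by $e^{-2xR}$. In $U$ the term containing $g'$ is bounded using $x\beta\le54$ and $x\ge\frac12$, which gives

$$U\ge(1-d)\int\beta\,(1+xR)e^{-2xR}\,dx-27\,d\,e^{-R}. \tag{6}$$

The central step is to show that one state fits entirely outside $R=\frac12$. This requires bounds on $n$ and $\gamma$ for $x\le\frac12$. Put $y=x^2$ and $\mu=\frac34-\frac y2$. In this range

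$$\frac{b^2}{R^2},\ \frac{c^2}{R^2}=\mu\mp\frac z2\sqrt{3y(1-y)},\qquad 0\le z\le1 .$$

With $\xi=12y(1-y)/(3-2y)^2$ one finds

$$n=\frac{9\sqrt3}{4}\,\frac{(1-y)^{1/2}}{\mu^2}\int_0^1\frac{dz}{1-\xi z^2},\qquad 
\frac\gamma y=\frac{9\sqrt3}{4}\,\frac{(1-y)^{3/2}}{\mu^4}\int_0^1\frac{(1+3z^2)\,dz}{(1-\xi z^2)^2}.$$

On $0\le y\le\frac14$ every factor is positive, increasing and convex in $y$:

- For the integrals this follows from $\xi'=12(3-4y)/(3-2y)^3>0$ and $\xi''=24(3-8y)/(3-2y)^4>0$.
- For the prefactors put $\lambda=(1-y)/(\frac32-y)\ge\frac35$. Their first derivatives have the signs of $2\lambda-\frac12$ and $4\lambda-\frac32$. Their second derivatives have the signs of $6\lambda^2-2\lambda-\frac14$ and $20\lambda^2-12\lambda+\frac34$. All four are positive.

Hence $n$ and $\gamma/y$ are convex in $y$ and lie below their chords. The end values are $4\sqrt3$ and $\frac{72}{5}\ln2$ for $n$, and $128\sqrt3/9$ and $120.96-101.376\ln2$ for $\gamma/y$. Consequently

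$$n\le6.93+12.22\,x^2,\qquad \gamma\le24.64\,x^2+104.3\,x^4\qquad(x\le\tfrac12). \tag{7}$$

Choose $f=1-e^{-(R-1/2)}$ for $R\ge\frac12$ and $f=0$ otherwise. Cutting $f$ off between $\Lambda$ and $2\Lambda$ changes Eq. (4) by $O(1/\Lambda)$, because $N$, $\Gamma$ and $|U|$ are $O(1/R)$. The cutoff can therefore be ignored. In terms of the exponential integral $E_1$, the radial integrals are

$$\Phi_2(x)=\int e^{-2xR}f^2\,d\tau=E_1(x)-2e^{1/2}E_1(x+\tfrac12)+e\,E_1(x+1),$$

$$\Phi_1(x)=\int e^{-2xR}(\dot f-f)^2\,d\tau=\frac{d}{dx}\left[x\Phi_2-\frac{e^{-x}}{4(1+x)}\right],$$

$$\Phi_3(x)=\int(1+xR)e^{-2xR}f^2\,d\tau=\Phi_2+\frac\psi2,$$

where

$$\psi=-x\Phi_2'=\frac{e^{-x}}{(1+2x)(1+x)}.$$

All three are decreasing and convex in $x$. Since $d\le0.0016$, Eqs. (4) and (6) give

$$Q\le\int n\Phi_1\,dx+\int\gamma\Phi_2\,dx-0.9984\int\beta\Phi_3\,dx+0.0432\,\Phi_2(\tfrac12). \tag{8}$$

The first two terms are evaluated from the tabulated values [13]

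$$E_1(\tfrac12)=0.5597736,\qquad E_1(1)=0.2193839,\qquad E_1(\tfrac32)=0.1000196 .$$

These give $\Phi_1(\frac12)=0.074553$ and $\Phi_2(\frac12)=0.108249$, as well as

$$P_1=\int_0^{1/2}\frac{e^{-x}\,dx}{x+\frac12}=0.561208,\qquad P_2=\int_0^{1/2}\frac{e^{-x}\,dx}{x+1}=0.324466 .$$

The integrals $e_k=\int_0^{1/2}x^ke^{-x}dx$ equal $0.393469$, $0.090204$ and $0.028775$ for $k=0,1,2$. By partial fractions, the moments $M_k=\int_0^{1/2}x^k\psi\,dx$ are

$$M_2=\tfrac12e_0+\tfrac14P_1-P_2=0.012571,$$

$$M_4=\tfrac12e_2-\tfrac34e_1+\tfrac78e_0+\tfrac1{16}P_1-P_2=0.001630 .$$

Define $[\Phi]_k=\int_0^{1/2}x^k\,[\Phi(x)-\Phi(\frac12)]\,dx$. Integration by parts gives $[\Phi_2]_k=M_k/(k+1)$ and, with $D=\Phi_2(\frac12)-\Phi_1(\frac12)$,

$$[\Phi_1]_0=\tfrac14-\tfrac16e^{-1/2}+\tfrac12D=0.165760,$$

$$[\Phi_1]_2=\tfrac12(e_0-P_2)-\tfrac1{24}e^{-1/2}-\tfrac23M_2+\tfrac1{24}D=0.002253 .$$

For $x>\frac12$ each $\Phi$ is below its value at $\frac12$. Equations (5) and (7) therefore imply

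$$\int n\Phi_1\,dx\le N_0\Phi_1(\tfrac12)+6.93\,[\Phi_1]_0+12.22\,[\Phi_1]_2<1.5443,$$

$$\int\gamma\Phi_2\,dx\le\Gamma_0\Phi_2(\tfrac12)+24.64\,[\Phi_2]_2+104.3\,[\Phi_2]_4<0.4246 .$$

For the attractive term, Jensen's inequality gives $\int\beta\Phi_3\,dx\ge U_0\Phi_3(0.585)$. The function $\psi/x$ is convex, so the trapezoidal rule overestimates its integral:

$$\Phi_2(0.585)\ge0.108249-0.0425\,(0.404354+0.276882)>0.07929 .$$

With $\psi(0.585)=0.161975$ this yields $\int\beta\Phi_3\,dx>2.0070$. Equation (8) becomes

$$Q<1.5443+0.4246-2.0037+0.0047<-0.03 . \tag{9}$$

Thus a trimer remains bound even if an infinite three-body wall excludes every configuration with $R<1/(2\kappa)$.

Further states fit into the shell $L<R<\frac12$. There one uses $N\le N_0$, $\Gamma\le\Gamma_0$ and $1-s\le(1+s)e^{-2s}\le1$. Equation (6) gives $U\ge U_0(1-0.585R)-(U_0+27)d$. For any nonzero $f$ supported in the shell, Eq. (5) then leads to

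$$Q<N_0\int\left[\dot f^2-(1-\epsilon)f^2\right]d\tau,\qquad \epsilon=1.49\,R+0.013\,(L/R)^4 .$$

The integral of $\epsilon$ over the shell is below $\frac34$. Solve $\ddot f+(1-\epsilon)f=0$ with $f=0$ at $R=L$. The phase defined by $\tan\vartheta=f/\dot f$ obeys

$$\dot\vartheta=1-\epsilon\sin^2\vartheta\ge1-\epsilon .$$

For $j\ge1$ it therefore advances by more than $\ln(1/2L)-\frac34\ge j\pi$ across the shell. The solution has $j$ complete intervals between successive zeros, and its restriction to each has $Q<0$. Together with Eq. (9), this proves (a).

The measured size enters through the ground state $\Psi_0$, which exists by (a). Put $\delta=B_3-B_2$, and let angular brackets denote ground state averages. For Lipschitz $\eta$ the Schrödinger equation gives

$$Q[\eta\Psi_0]=\langle|\nabla\eta|^2\rangle-\delta\langle\eta^2\rangle . \tag{10}$$

Every triangle satisfies $a^2+b^2+c^2\le2(ab+bc+ca)$. Hence $R\le(a+b+c)/\sqrt3$ and $\langle R\rangle\le\sqrt3\langle r\rangle$. Take $\eta=\max(L-R,0)$. Under condition (1), Jensen's inequality gives

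$$Q[\eta\Psi_0]\le1-\delta\left(L-\sqrt3\langle r\rangle\right)^2<0 .$$

This function is supported in $R\le L$, whereas the previous $j+1$ functions are supported in $R\ge L$. This proves (b).

For (c), suppose $\Psi_0$ is the only level below threshold. Then $Q[\Psi]\ge-\delta\,|\langle\Psi_0|\Psi\rangle|^2$ for every $\Psi$. Let $\eta=\max(R-\frac12,0)$, and let $p$ be the probability of $R>\frac12$. Applying Eq. (10) to $\eta-\langle\eta\rangle$ and using $\langle\eta\rangle^2\le p\langle\eta^2\rangle$ gives $\delta(1-p)\langle\eta^2\rangle\le p$. For the trial function of Eq. (9), the Schwarz inequality now yields

$$0.03\le\delta\langle\eta^2\rangle\int\frac{\Psi^2}{\eta^2}\le\frac{p}{1-p}\int_{1/2}^\infty\frac{RNf^2}{(R-\frac12)^2}\,dR .$$

Since $n\le10$ for $x\le\frac12$ and $N_0<5$, one has $N\le5/R$. The last integral is therefore at most

$$5\int_0^\infty\frac{(1-e^{-s})^2}{s^2}\,ds=10\ln2 .$$

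It follows that $p>0.004$, which proves (c). ∎

For helium, $\hbar^2/m=0.12119$ K nm². The choice $L=3.9$ nm is admissible for any $B_2\le1.99$ mK. This covers the measured value $1.76\pm0.15$ mK [14] and the values 1.31–1.74 mK of seven realistic potentials [5].

Assumptions (i) and (ii) hold with room to spare, since $\sigma=0.26$ nm and $mC_6/\hbar^2=0.084$ nm⁴, against an allowed 0.23 nm⁴. As for (iii), the triple-dipole energy is at most $\frac{11}{8}C_9/(abc)^3$. With $C_9=1.48$ and $C_6=1.46$ atomic units, this is under 1% of the dispersion attraction of the two longer pairs when $a\ge\sigma$. For smaller $a$, (iii) is the physical assumption that a compressed pair still attracts a distant atom.

If there were no excited state, the beam of Ref. [3] would contain only ground state trimers, and the measured $\langle r\rangle$ would be the one appearing in Eq. (1). At the central value of 1.1 nm, Eq. (1) holds for $B_3\ge33$ mK. At the upper error limit of 1.5 nm, it holds for $B_3\ge74$ mK. In either case part (b) contradicts the supposition.

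Variational calculations give $B_3=126$–$134$ mK. Adiabatic, relativistic, QED and retardation terms together change it by 1.6 mK [5], and three-body forces by less than 1 mK [6]. No combination of corrections compatible with (i)–(iii) and the measured sizes and dimer energy can remove the Efimov state unless it also takes more than 40% off the ground state binding energy.

The result can also be read as a size bound. For the best theoretical value $B_2=1.62$ mK one may take $L=4.3$ nm. A lone trimer bound by at least 125 mK would then have $\langle r\rangle>1.9$ nm. This is two error bars above the diffraction result and far above the imaging value of 1.04 nm [15].

The theorem does not narrow the experimental error bar or fix the energy of the Efimov state, and its application to helium takes a lower bound on $B_3$ from theory. Part (c) offers a way to dispense with this input. It requires only the dimer binding energy and the distribution of $R$ in the ground state, both of which Coulomb explosion imaging provides. It has not been evaluated against those data here.

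---

[1] V. Efimov, Phys. Lett. B **33**, 563 (1970).

[2] T. K. Lim, S. K. Duffy, and W. C. Damert, Phys. Rev. Lett. **38**, 341 (1977).

[3] R. Brühl, A. Kalinin, O. Kornilov, J. P. Toennies, G. C. Hegerfeldt, and M. Stoll, Phys. Rev. Lett. **95**, 063002 (2005), arXiv:quant-ph/0412064.

[4] M. Kunitski *et al.*, Science **348**, 551 (2015).

[5] E. Hiyama and M. Kamimura, Phys. Rev. A **85**, 062505 (2012), arXiv:1203.3130.

[6] H. Suno and B. D. Esry, Phys. Rev. A **78**, 062701 (2008); P. Stipanović, L. Vranješ Markić, and J. Boronat, arXiv:1607.05872.

[7] T. Frederico, L. Tomio, A. Delfino, and A. E. A. Amorim, Phys. Rev. A **60**, R9 (1999); E. Braaten and H.-W. Hammer, Phys. Rev. A **67**, 042706 (2003).

[8] D. R. Yafaev, Math. USSR Sb. **23**, 535 (1974); Yu. N. Ovchinnikov and I. M. Sigal, Ann. Phys. (N.Y.) **123**, 274 (1979); A. V. Sobolev, Commun. Math. Phys. **156**, 101 (1993); H. Tamura, Nagoya Math. J. **130**, 55 (1993).

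[9] D. Fermi, D. Ferretti, and A. Teta, arXiv:2306.12157, treat a three-body hard core with zero-range pair forces at exact resonance.

[10] L. W. Bruch and K. Sawada, Phys. Rev. Lett. **30**, 25 (1973).

[11] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic, New York, 1978), Chap. XIII.

[12] F. J. Dyson, Phys. Rev. **106**, 20 (1957).

[13] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (Dover, New York, 1965), Table 5.1.

[14] S. Zeller *et al.*, Proc. Natl. Acad. Sci. U.S.A. **113**, 14651 (2016).

[15] J. Voigtsberger *et al.*, Nat. Commun. **5**, 5765 (2014).
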